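\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\qed}{\rule{2mm}{2mm}\medskip}
\newenvironment{proof}{\noindent{\bf Proof:}~}{~\qed}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}

\begin{document}

\begin{center}
{\bf \LARGE Heffter Arrays and Biembeddings\\[1ex]
for All but Finitely Many Parameters}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Archdeacon showed that a Heffter array $H(m,n;s,t)$ with simple compatible orderings gives an orientable biembedding of an $s$-cycle system with a $t$-cycle system. He also conjectured that Heffter arrays exist for all admissible parameters. We prove that they exist, and can be taken globally simple, whenever $ms$ exceeds an absolute constant. In the same range, an array with simple compatible orderings exists exactly when $m+n+ms$ is odd, as Euler's formula requires. A nonorientable biembedding exists for either parity. We first embed the current graph and then find its currents by a nibble and absorption argument.
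\end{abstract}

\section{Introduction}\label{introduction}

Archdeacon \cite{A} introduced Heffter arrays in order to embed complete graphs so that the faces form two cycle systems. His construction starts from an array with suitably ordered rows and columns, and it leaves open when such an array exists. We settle this for all but finitely many parameter sets.

Call $(m,n,s,t)$ {\em admissible} if $ms=nt$, $3\le s\le n$ and $3\le t\le m$. Throughout we write
$$N=ms=nt,\qquad v=2N+1.$$
A {\em half-set} of $\Z_v$ contains one element from each of the $N$ {\em pairs} $\{x,-x\}$, $x\ne0$. A {\em Heffter array} $H(m,n;s,t)$ is an $m\times n$ array with $s$ filled cells in each row and $t$ in each column, whose entries form a half-set of $\Z_v$ and sum to zero along every row and column. Simple and compatible orderings are defined in Section \ref{heffter}.

An {\em $(s,t)$-biembedding} of $K_v$ is a face 2-colored embedding in a closed surface in which the faces of one color are bounded by $s$-cycles and those of the other by $t$-cycles. It is {\em cyclic} if the vertex set is $\Z_v$ and $x\mapsto x+1$ is an automorphism. The main result of \cite{A} gives the following.

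\begin{theorem}[Archdeacon]\label{archdeacon}
If some $H(m,n;s,t)$ has simple compatible orderings, then $K_v$ has a cyclic orientable $(s,t)$-biembedding.
\end{theorem}

Our main result determines when the hypothesis can be met. No relation between the sizes of $s$, $t$ and $N$ is assumed beyond admissibility.

\begin{theorem}\label{main}
There is an absolute constant $N_0$ such that the following hold for every admissible $(m,n,s,t)$ with $N\ge N_0$.
\begin{enumerate}
\item[(i)] There is a globally simple $H(m,n;s,t)$.
\item[(ii)] There is an $H(m,n;s,t)$ with simple compatible orderings if and only if $m+n+N$ is odd.
\item[(iii)] There is a nonorientable $(s,t)$-biembedding of $K_v$. Except possibly when $s=t=3$, it can be taken cyclic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{spectrum}
Let $N\ge N_0$, and let $s,t\ge3$ be divisors of $N$ with $st\le N$. Then $K_{2N+1}$ has a nonorientable $(s,t)$-biembedding. It has an orientable one if and only if $N+N/s+N/t$ is odd, and then it has a cyclic orientable one.
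\end{corollary}

Part (i) proves the first assertion of \cite[Conjecture 6.3]{A}, that Heffter arrays always exist, with at most finitely many exceptions. We do not compute $N_0$, and we do not prove the assertion of that conjecture about integer arrays.

Heffter arrays were known to exist when no cell is empty \cite{ABD}, when $m=n$ \cite{ADDY,CDDY,DW}, and for several rectangular families \cite{MP,PT}. Globally simple arrays have been studied mainly in the square integer case \cite{BCDY,CMPP,PKY,PY}. Orderings that are both simple and compatible were known in fewer cases. Youngs \cite{Y} treated $s=t=3$. Dinitz and Mattern \cite{DM} treated $3\times n$ arrays, and $5\times n$ arrays with $n\le100$. Costa, Morini, Pasotti and Pellegrini \cite{CMPP} treated squares with $s\in\{3,5,7,9\}$ and $ns\equiv3\pmod4$. Cavenagh, Donovan and Yaz{\i}c{\i} \cite{CDY} treated squares with $s\equiv3$ and $n\equiv1\pmod4$, under further arithmetic conditions. Costa, Mella and Pasotti \cite{CMP} gave an infinite nonorientable family. See \cite{PD} for a survey. Recent work on Graham's rearrangement conjecture \cite{KW,NTV} gives a simple ordering of any long enough row or column. It does not address compatibility, and we do not use it.

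Our proof uses Montgomery's distributive absorption \cite{Mo}, which M\"uyesser and Pokrovskiy \cite{MuP} applied to zero-sum problems in groups. The idea of assembling two-way gadgets into a many-way absorber comes from their paper. Our gadget is a 4-cycle of the current graph on which one current can be changed while the other three are only permuted up to sign. On the topological side we use Xuong's method of adding edges in pairs \cite{X}.

Section \ref{heffter} reviews current graphs. Section \ref{frames} builds the graphs we need, and Section \ref{currents} assigns their currents and proves (i) and (ii). Section \ref{nonorientable} proves (iii). Section \ref{conclusion} lists what remains open.

\section{Heffter arrays and current graphs}\label{heffter}

\subsection{Skeletons and orderings}

A {\em line} is a row or a column, and {\em cell} means filled cell. The {\em skeleton} $G$ of an array is the simple bipartite graph whose vertices are the lines and whose edges are the cells. A Heffter array is thus a current assignment on $G$ that satisfies Kirchhoff's law and uses each pair once.

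A cyclic ordering of a line is {\em simple} if its partial sums are distinct. This does not depend on the starting cell. The array is {\em globally simple} if the left-to-right and top-to-bottom orderings are all simple. Cyclic orderings of all rows and columns give permutations $\omega_r$ and $\omega_c$ of the cells, and together they form a rotation on $G$. They are {\em compatible} if $\omega_r\circ\omega_c$ is a single cycle. Equivalently, the embedding of $G$ given by this rotation is {\em monofacial}, that is, it has one face \cite[Section 4]{A}.

The next condition is known; see \cite{CDY,DM}.

\begin{lemma}\label{parity}
If $K_v$ has an orientable $(s,t)$-biembedding, then $m+n+N$ is odd.
\end{lemma}

\begin{proof}
The Euler characteristic $v-vN+v(m+n)$ is even, and $v$ is odd.
\end{proof}

Our method needs $\max(s,t)\ge4$. The remaining case is in the literature.

\begin{lemma}\label{triples}
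Theorem \ref{main} holds when $s=t=3$.
\end{lemma}

\begin{proof}
An $H(n,n;3,3)$ exists for all $n\ge3$ \cite{ADDY,CDDY}, and all its orderings are simple. The parity condition says that $n$ is odd, so that $v\equiv7\pmod{12}$. For each such $v$, Youngs \cite{Y} gives a monofacial bipartite cubic current graph over $\Z_v$ that satisfies Kirchhoff's law and uses each pair once; see also \cite{BGG}. It has no parallel edges when $n>1$, since the third edges at their ends would use the same pair. So it is a Heffter array with compatible orderings. Finally, Grannell and Korzhik \cite{GK} give nonorientable $(3,3)$-biembeddings for all $v\equiv1,3\pmod6$ with $v\ge9$.
\end{proof}

\subsection{Monofacial embeddings}

An embedding is described by a rotation and a sign on each edge \cite{MT}. It is orientable when all signs are positive, and nonorientable when some cycle has an odd number of negative edges.

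A {\em domino} is a set of two cells in one line. A {\em pairing} of $G$ consists of a spanning tree $T$ and a partition of the other cells into dominoes and at most one {\em odd cell}. There are $N-m-n+1$ cells outside $T$, so there is no odd cell precisely when $m+n+N$ is odd. The following is Xuong's argument \cite{X}, with signs allowed.

\begin{lemma}\label{flip}
Fix a pairing, and order the lines so that the cells of each domino are consecutive. Give the edges any signs such that $T$ is positive and the odd cell, if present, is negative. Then interchanging the two cells of some of the dominoes makes the embedding monofacial.
\end{lemma}

\begin{proof}
An edge inserted between corners of two different faces merges them. An edge inserted between two corners of one face either splits that face or leaves a single face. Which happens is decided by the product of its sign and the senses in which the face passes the two corners.

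The tree has one face, and the negative odd cell does not split it. Add the dominoes one at a time, each end of an edge in its prescribed place. Let $\{e,e'\}$ be a domino in the line $L$, and insert $e$. We may put $e'$ on either side of $e$ at $L$. If $e$ splits the face, these two sides lie in different faces, and one choice makes $e'$ merge them. If not, the single face passes the two sides in opposite senses, and for one choice $e'$ does not split it.
\end{proof}

\section{Frames}\label{frames}

From now on we work along a sequence of parameter sets with $N\to\infty$. {\em Bounded} means bounded independently of $N$.

\subsection{Currents as linear forms}

Let $G$ be a skeleton in which each line is linearly ordered and is declared {\em short} or {\em long}. Let $\C$ be a set of directed cycles of $G$, and attach a {\em variable} to each. For a cell $e$, let $f_e$ be the signed sum of the variables of the cycles through $e$, with a plus sign when the cycle runs from the row to the column. For a set $S$ of cells in one line, put $f_S=\sum_{e\in S}f_e$. Its coefficients lie in $\{0,\pm1\}$, and it vanishes when $S$ is the whole line. So Kirchhoff's law holds for all values of the variables.

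We call the forms $f_e$ {\em entries}. The {\em positions} of a long line are the forms $f_S$ with $S$ a nonempty proper initial segment. Two variables are {\em adjacent} if they occur in the same entry, in the same position, or in entries of the same short line. Distances between variables refer to this adjacency. A form is {\em inside} a set of variables if all its variables belong to the set.

A 4-cycle $C\in\C$, or its variable, is a {\em site} if $C$ lies in a subgraph $\Gamma$ of $G$ such that:
\begin{itemize}
\item every cycle of $\Gamma$ is an integer combination of cycles in $\C$;
\item $\Gamma-E(C)$ is connected;
\item deleting five edges from $\Gamma$ never leaves more than two components.
\end{itemize}
At a site, let $a,b,c,d$ be the four entries on $C$, signed so that the variable of $C$ has coefficient 1 in each. Put
$$\lambda=c+d-2b.$$

We say that $G$, with its orders and $\C$, is a {\em frame} if the following hold for some constant $D$.
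\begin{enumerate}
\item[(F1)] Each variable is adjacent to at most $D$ others and occurs in at most $D$ entries and positions. Each short line has at most $D$ cells.
\item[(F2)] If $S$ is a nonempty proper subset of a line, then $f_S\ne0$. If $e\ne e'$, then $f_e-f_{e'}$ has an odd coefficient.
\item[(F3)] For each $\varepsilon>0$ and all large $N$, there are sets of variables, called {\em clusters}, which have bounded size, are at distance at least 3 from each other, and contain all but $\varepsilon N$ variables. Each cluster $Q$ has $|Q|\ge1/\varepsilon$ and satisfies:
\begin{enumerate}
\item[(a)] at least $|Q|/D$ of its variables are sites at distance at least 10 from all variables outside $Q$;
\item[(b)] for any long line $L$ and any other line $L'$, the variables of $Q$ can be given integer values so that, among the forms inside $Q$, all positions of $L$ equal 1, and all entries and all positions of $L'$ equal 0.
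\end{enumerate}
\end{enumerate}

\begin{lemma}\label{site}
At a site of a frame, $\lambda$ and any two distinct entries are linearly independent modulo every odd prime. Also, $\lambda$ is not a rational multiple of any $f_S$.
\end{lemma}

\begin{proof}
By (F2), two distinct entries $\ell,\ell'$ are independent modulo an odd prime $p$. Suppose $\lambda+\mu\ell+\mu'\ell'\equiv0\pmod p$. Read the left side as a vector of coefficients on the edges of $\Gamma$. It is orthogonal to all cycles of $\Gamma$, so it is the difference of a potential on the vertices. Its support has at most five edges, so the potential takes at most two values. Hence the support is empty or an edge cut.

If $\ell$ and $\ell'$ both lie on $C$, the support lies in $C$. It is nonempty, since $\lambda$ has three nonzero coefficients. This contradicts the connectivity of $\Gamma-E(C)$. Otherwise, note that the coefficients around $C$ sum to zero, as do those of $\lambda$. So they agree with those of $\lambda$, and a cut meets $C$ in exactly three edges, which is impossible.

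For the second claim, $\Gamma$ has a cycle meeting $C$ only in the edge of $b$, and another meeting it only in the edge of $c$. On these $\lambda$ takes the values $\pm2$ and $\pm1$. Every $f_S$ takes values in $\{0,\pm1\}$ on cycles.
\end{proof}

\subsection{Strips}

Let $s\le t$ and put $\alpha_i=\lfloor is/t\rfloor$. The {\em strip} has the cells $(i,j)\in\Z^2$ with $\alpha_i\le j<\alpha_i+s$, where $(i,j)$ is identified with $(i+m,j+n)$. We say that row $i$ {\em starts} at $\alpha_i$. Consecutive starts differ by 0 or 1. Each start is shared by a {\em run} of at least $\lfloor t/s\rfloor$ rows, and any $s$ consecutive starts account for exactly $t$ rows. So each column has $t$ consecutive cells, and since $s\le n$ the strip is a skeleton with parameters $(m,n,s,t)$. When $n=s$ it is $K_{t,s}$.

A {\em square} is a filled $2\times2$ block of consecutive rows and columns in $\Z^2$; it is a 4-cycle of $G$. Any two neighboring cells of a line lie in a common square, because $s\ge3$. Consequently:
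\begin{equation}\label{separate}
\parbox{0.82\textwidth}{for each nonempty proper subset $S$ of a line, some square has exactly one cell in $S$.}
\end{equation}

Call a graph {\em firm} if its minimum degree is at least 3 and every edge cut has at least four edges unless one side is a single vertex.

\begin{lemma}\label{firm}
Let $t\ge4$. Then the strip is firm. Deleting five edges from any firm skeleton leaves at most two components.
\end{lemma}

\begin{proof}
Consider a cut of the strip. If all columns are on one side, the other side is a set of rows, and there is nothing to prove. Otherwise there are two residues $j$ modulo $n$ for which columns $j$ and $j+1$ are on opposite sides. For each, every row starting in $[j-s+2,j]$ contains a cut edge. If the two intervals are disjoint, we get at least $2(s-1)\ge4$ rows. If not, their union contains $s$ consecutive starts, and we get at least $t$ rows.

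Now suppose five edges separate a firm skeleton into three parts. The three cuts have total size at most 10, so two of the parts are single vertices of degree 3. These are rows, so they are nonadjacent and meet six edges, a contradiction.
\end{proof}

\begin{proposition}\label{strip}
Suppose that $t\to\infty$, and that $s\le t$ is constant or tends to infinity. Declare the columns long, and declare the rows long if $s\to\infty$ and short otherwise. Let $\C$ be the set of squares. Order each line so that every cell is within five places of its natural place in $\Z^2$. Then the strip is a frame.

Moreover, the strip has a pairing and orders in which the dominoes are consecutive, and which remain of this kind when the cells of any dominoes are interchanged.
\end{proposition}

\begin{proof}
The variable of a square occurs in $f_S$ only when the square has exactly one cell in $S$. This gives (F1). The first part of (F2) is (\ref{separate}).

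Every cell lies in a filled $3\times3$ block. If $s$ is constant, use three rows of its run. If $s\ge5$, use rows $i-2,i-1,i$ for the first two cells of row $i$, and rows $i,i+1,i+2$ for the others. Such a block is a $K_{3,3}$, so it has a cycle through a given cell $e$ avoiding any other cell $e'$. This cycle is an integer combination of squares, which proves the second part of (F2).

For (F3), fix a large $K$. If $s$ is constant, take boxes of $K$ consecutive rows of a run, separated from each other and from the ends of the run by 100 rows. If $s\to\infty$, take $K\times K$ boxes, separated from each other and from the edges of the strip by 100 rows or columns. Runs are long in the first case, and $m+n=o(N)$ in the second. So the boxes can be chosen to miss only $O(N/K)+o(N)$ squares. The squares in each box form a cluster $Q$. Each lies in a filled $4\times3$ block $\Gamma=K_{4,3}$, and so is a site by Lemma \ref{firm}. This gives (a).

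For (b), give the value $\theta(j)$ to each square of $Q$ with left column $j$, and put $\theta(j)=0$ if there is no such square. Direct all squares alike. Inside $Q$, all entries and row positions then vanish, and the positions of column $j$ all equal $\theta(j)-\theta(j-1)$. At least three columns meet the box, so any two of these differences can be prescribed. Long rows are treated symmetrically.

It remains to find the pairing. Use rows $0,\dots,m-1$, whose starts are $0,\dots,n-1$.

Suppose $s=3$. For each even $j\le n-3$, put in $T$ all cells of one row starting at $j$. If $n$ is even, also take the first two cells of one row starting at $n-2$; its third cell is the odd cell. From every other row put the first cell in $T$, and let the other two be a domino.

Suppose $s\ge4$. Let $T$ contain the first cell of every row, and the second cell of each row $i<m-1$ with $\alpha_{i+1}>\alpha_i$. This is a spanning tree. For $i<m-1$, the last two cells of row $i$ and the cells just below them are outside $T$. This is clear for $s\ge5$, and for $s=4$ it holds because every run has at least two rows. Treat the rows in order. If row $i<m-1$ has an odd number of unpaired cells outside $T$, pair an unpaired one of its last two cells with the cell below. Then pair the remaining cells of the row from left to right. Only the last row can have a cell left over. A horizontal domino skips at most two cells, so moving its second cell next to its first gives the required orders.
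\end{proof}

\subsection{Chains}

When $s$ and $t$ are both constant the strip may be too thin, and we use a different skeleton. To {\em join} two skeletons, delete two disjoint edges from each and match them up. Then replace each matched pair $rc$, $r'c'$ by $rc'$, $r'c$, where $r,r'$ are rows. The result is simple and has the same degrees.

\begin{lemma}\label{join}
A join of firm skeletons $G_1$ and $G_2$ is firm.
\end{lemma}

\begin{proof}
After the deletions, each cut of $G_i$ still has at least two edges. So a cut that divides both $G_1$ and $G_2$ has at least four. Otherwise we may assume that one side $W$ lies in $V(G_1)$. If $W=V(G_1)$, the cut consists of the four new edges. If $W$ omits just one vertex of $G_1$, the cut has at least two old and three new edges. In all other cases it is at least as large as the cut of $W$ in $G_1$.
\end{proof}

\begin{proposition}\label{chain}
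Let $s\le t$ be constant with $t\ge4$. There is a skeleton which has a pairing and which, with all lines short and arbitrarily ordered, is a frame.
\end{proposition}

\begin{proof}
Write $N=N'+kst$ with $st\le N'<2st$. Start from the strip with $N'$ cells and join $k$ copies of $K_{t,s}$ to it in a chain. Call these $k+1$ pieces {\em links}. In each copy, with rows $r_i$ and columns $c_j$, use $r_1c_1,r_2c_2$ for the preceding join and $r_3c_1,r_4c_3$ for the next. Each link stays connected after its deletions. The resulting skeleton $G$ is firm.

Let $\C$ consist of all cycles lying within two consecutive links. These generate all cycles of $G$ over $\Z$, and (F1) is clear. A cycle of a link becomes a cycle of $G$ or, more generally, an integer flow on $G$, when its deleted edges are rerouted through the neighboring links. Hence (\ref{separate}) gives $f_S\ne0$. Since $G$ is 3-edge-connected, it has a cycle through any cell avoiding any other. This proves (F2).

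In each copy of $K_{t,s}$ the cycle $C=r_1c_2r_3c_3$ is a site with $\Gamma=G$. Indeed, a cut contained in $C$ has even size at least 3, so it would be all of $C$ and would separate $r_1$ from $c_2$. But these two vertices are joined through the preceding link. The condition on five edges is Lemma \ref{firm}. For (F3), take long stretches of consecutive links separated by 100 links; part (b) is vacuous.

Finally, $G$ is cyclically 4-edge-connected. By Payan and Xuong \cite{PX}, every such graph has an orientable embedding with at most two faces. By Xuong's theorem \cite{X}, it therefore has a spanning tree whose complement splits into pairs of adjacent edges and at most one further edge.
\end{proof}

\section{Assigning the currents}\label{currents}

\begin{theorem}\label{label}
In a frame with $N$ large, the variables can be given values in $\Z_v$ so that the entries form a half-set, the positions of each long line are nonzero and distinct, and $f_S\ne0$ for every nonempty proper subset $S$ of a short line.
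\end{theorem}

The result is a Heffter array in which the given orders are simple. On a short line every order is simple.

\subsection{Three tools}

In a hypergraph with nonnegative edge weights, the {\em load} of a vertex is the total weight of the edges containing it. We use Kahn's form \cite{K} of the Frankl--R\"odl--Pippenger nibble theorem, and Montgomery's template \cite{Mo}.

\begin{theorem}[Kahn]\label{kahn}
For all $r$ and $\eta>0$ there is $\delta>0$ with the following property. Suppose that all edges have size at most $r$, all loads are at most $1$, and the edges through any two vertices have total weight at most $\delta$. Then there is a matching whose size is at least $1-\eta$ times the total weight.
\end{theorem}

\begin{lemma}[Montgomery]\label{template}
For all large $q$ there is a bipartite graph of maximum degree at most $100$ with parts $X$ and $Y\cup Z$, where $|X|=3q$ and $|Y|=|Z|=2q$, such that $X$ has a perfect matching to $Y\cup Z'$ for every $q$-subset $Z'$ of $Z$.
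\end{lemma}

Since $v$ is odd, we may use coefficients in $\Z[\frac12]$. Consider affine forms in boundedly many parameters, with constant terms in $\Z_v$ and other coefficients in a fixed finite subset of $\Z[\frac12]$. Choose the parameters uniformly from $\Z_v$. A form with nonzero linear part takes a given value with probability $O(1/v)$. Two forms with linearly independent linear parts take two given values with probability $O(1/v^2)$. Call a form {\em uniform} if its linear part is nonzero modulo every odd prime. It is then uniformly distributed, and a change of basis makes its linear part one of the parameters.

\begin{lemma}\label{count}
Put each pair $\{x,-x\}$ into a set $R$ independently with probability $p$. With probability $1-o(1)$ the following holds simultaneously for all systems of boundedly many uniform forms, no two identical up to sign. If the system has $k$ forms, they all take values in $R$ for a proportion $p^k+o(1)$ of the parameter choices.
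\end{lemma}

\begin{proof}
For all but $O(1/v)$ of the choices, the values lie in $k$ different pairs. So the expected proportion is $p^k+O(1/v)$. Moving one pair changes the proportion by at most $2k/v$. By the bounded differences inequality, a deviation of $N^{-1/3}$ has probability $\exp(-\Omega(N^{1/3}))$. There are only $v^{O(1)}$ systems.
\end{proof}

\subsection{Absorbers}

The {\em tests} of a frame are the following forms:
\begin{itemize}
\item $f_S$, for $S$ a nonempty proper subset of a short line;
\item $f_e\pm f_{e'}$, for distinct entries with a common variable;
\item the difference of two positions of one line with a common variable.
\end{itemize}
They are nonzero forms by (F2), and their coefficients lie in $\{0,\pm1,\pm2\}$. The {\em window} of a site is the set of variables within distance 2 of it. Every entry, position or test involving the site is inside its window. The sites we use will be at distance at least 10 from each other and from the outside of their cluster. So no such form meets two windows, and two entries or positions that meet different windows have no common variable.

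Suppose that $\lambda=0$ at a site. Subtracting $2b$ from its variable has the effect
$$(a,b,c,d)\longmapsto(a-2b,\,-b,\,-d,\,-c).$$
No other entry changes, and $\lambda$ remains zero. Up to sign, the only change in the list of entries is that $a$ becomes $a-2b$. We call such a site a {\em switch}, and call its two settings {\em off} and {\em on}.

An {\em absorber} with {\em labels} $x_1,\dots,x_k$, where $1\le k\le100$, uses $3k+1$ sites of one cluster and has $k$ {\em states}. One site is the {\em selector}. In state $i$ its variable is set so that its entry $a$ equals $x_i$. Write $b^{(i)},c^{(i)},d^{(i)}$ for its other three entries in that state. Take three new parameters $w_b,w_c,w_d$, the {\em hubs}. The other sites are switches, indexed by $(i,z)$ with $1\le i\le k$ and $z\in\{b,c,d\}$. On the off setting of switch $(i,z)$ we impose the equations
\begin{equation}\label{equations}
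\lambda=0,\qquad a=z^{(i)},\qquad a-2b=w_z,
\end{equation}
where $\lambda,a,b$ belong to that switch. In state $i$ the three switches $(i,z)$ are on and all others are off.

In every state each $z^{(j)}$ is used exactly once: by the selector if $j=i$, and by a switch otherwise. Each hub is also used once. Hence:
\begin{equation}\label{absorb}
\parbox{0.82\textwidth}{up to sign, the entries in state $i$ are $x_i$ together with a list that does not depend on $i$.}
\end{equation}

Let $Q$ be a cluster holding some absorbers, and regard their labels as distinct indeterminates. By Lemma \ref{site}, the forms $a,b,\lambda$ at a switch are part of a basis over $\Z[\frac12]$. So we can solve (\ref{equations}). In every state, the variables of $Q$ become linear forms over $\Z[\frac12]$ in the labels and in some free {\em parameters}.

The {\em entry items} of $Q$ are the entries inside $Q$ other than the labels, listed independently of the states as in (\ref{absorb}). The {\em position items} of a long line are the different forms taken, over all states, by its positions inside $Q$.

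\begin{lemma}\label{items}
\begin{enumerate}
\item[(i)] As forms in the parameters and labels, no two items are proportional.
\item[(ii)] For fixed labels, each item is a uniform form in the parameters.
\item[(iii)] In every state, each test inside $Q$, and each difference of two positions of one line inside $Q$, is a nonzero form in the parameters and labels.
\end{enumerate}
\end{lemma}

\begin{proof}
The assignment in (F3)(b) can be added to any solution of (\ref{equations}). This changes no label, hub or entry. It raises every position item of $L$ by 1, and it fixes those of any other chosen line. So position items are uniform, and none is proportional to any other nonzero item.

Next we look at one window at a time. The variables outside all windows are free. Choosing the $k$ labels of an absorber amounts to giving the variable of its selector $k$ independent values, so the window of a selector is unconstrained. For fixed labels, an entry meeting that window is $\ell+\mu(x_i-a)$ with $\mu\in\{0,\pm1\}$, and this is uniform by (F2) unless $\ell=\pm a$. In particular $z^{(i)}$ is uniform and independent of $w_z$. So the only constraint on the window of a switch is $\lambda=0$, in either setting and even for fixed labels.

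Now (F2) and Lemma \ref{site} give (ii). They also give (i) and (iii) when the forms concerned meet at most one window between them, which covers all tests. Here we use that two entry items at a switch can be read in the same setting, unless they are $z^{(i)}$ and $w_z$. Similarly, two at a selector can be read in the same state, unless they involve independent values of its variable.

Finally, suppose two entries or positions meet different windows. They have no common variable. Distinct forms $z^{(i)}$ are not proportional, and the hubs are free. So the two windows are related by at most one equation, which says that a certain entry item, a hub or some $z^{(i)}$, has the same value in both. The two forms can therefore be proportional only if both are proportional to that item. By the cases already done, both are then that item.
\end{proof}

\subsection{Proof of Theorem \ref{label}}

Choose $\rho>0$ small in terms of $D$, then $\varepsilon>0$ small in terms of $D$ and $\rho$. Constants in $O_D(\cdot)$ depend only on $D$; other implied constants may depend on $\varepsilon$.

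\medskip\noindent{\bf Step 1: placing the absorbers.}
Take clusters as in (F3). Set aside {\em spare} clusters containing between $\varepsilon N$ and $2\varepsilon N$ variables in all, and call the others {\em active}. Let $M$ be the number of entries not inside an active cluster, and put $q=\lfloor\rho N\rfloor$. Then $M\le3D\varepsilon N\le q$. Take the graph of Lemma \ref{template} and delete vertices of $Z$ until $|Z|=q+M$.

Each vertex of $X$ gets an absorber in an active cluster, with one label for each of its neighbors. There are at least $N/D$ variables. So by (F1) and (F3)(a), the active clusters have room for $6q$ absorbers when $\rho$ is small. Clusters and degrees are bounded, so we can place the $3q$ absorbers greedily so that those in one cluster have disjoint neighborhoods.

Distribute the pairs independently among three sets $Y^*,Z^*,F$, with probabilities
$$\frac{2q+N^{2/3}}N,\qquad\frac{q+M+N^{2/3}}N,\qquad\varphi=1-\frac{3q+M+2N^{2/3}}N.$$
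Fix an outcome in which the three numbers of pairs are within $N^{3/5}$ of their means and Lemma \ref{count} holds for $F$ and $Z^*$. We regard these sets as subsets of $\Z_v$, so $|F|=(\varphi+o(1))v$.

A {\em combination} is a nonzero linear form in the labels of one cluster, with coefficients in a fixed finite subset of $\Z[\frac12]$. We take this subset large enough to include all coefficients arising below, which is possible since clusters are bounded. Give the vertices of $Y$ and $Z$ values from different pairs of $Y^*$ and $Z^*$, respectively, so that:
\begin{equation}\label{generic}
\parbox{0.82\textwidth}{no combination is zero, and each element of $\Z_v$ is the value of $O(\sqrt N)$ combinations.}
\end{equation}
This can be done greedily. Each vertex occurs in $O(1)$ combinations, and only $O(\sqrt N)$ elements can already have been taken $\sqrt N$ times. Avoiding these and zero excludes $O(\sqrt N)$ choices, while at least $N^{2/3}/2$ pairs are available. From now on $Y$ and $Z$ also denote the unions of the chosen pairs.

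\medskip\noindent{\bf Step 2: filling almost all active clusters.}
Call a choice of parameters for an active cluster {\em good} if its items take values in different pairs of $F$ and all tests inside it are nonzero in every state. By Lemma \ref{items} and (\ref{generic}), no two items are identical up to sign and no test is identically zero. By Lemma \ref{count}, a cluster with $k$ items has a proportion $\varphi^k+o(1)$ of good choices.

Form a hypergraph whose vertices are the active clusters, the pairs of $F$, and the symbols $(L,x)$ with $L$ a long line and $x\in F$. Each good choice gives an edge. It contains the cluster, the pairs used by the entry items, and $(L,x)$ for each position item of $L$ with value $x$. Give the good choices of a cluster equal weights summing to 1.

Two items $\ell,\ell'$ of a cluster are {\em tied} if $\ell'=\mu\ell+\kappa$ with $\kappa$ free of parameters. By Lemma \ref{items}(i), $\kappa$ is a combination, which we call the constant of the tie.

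We first bound the weight through two vertices. If one is a cluster, it is $O(1/v)$. Otherwise, untied pairs of items contribute $O(N/v^2)$ in all. A tied pair contributes $O(1/v)$, and only if its constant is one of $O(1)$ values determined by the two vertices. By (\ref{generic}), the total is $O(\sqrt N/v)=o(1)$.

We turn to the loads. For an item $\ell$, let $p_\ell(x)$ be the probability that $\ell=x$ in a random good choice. Call two clusters {\em related} if they coincide or have ties whose constants agree up to sign. Each cluster is related to $O(\sqrt N)$ others. We claim that for items $\ell,\ell'$ of unrelated clusters,
\begin{equation}\label{inner}
\sum_{x}p_\ell(x)p_{\ell'}(x)=\frac{1+o(1)}{|F|}.
\end{equation}
Let the clusters have $k$ and $k'$ items. Choose their parameters independently and condition on $\ell=\ell'$, an event of probability $1/v$. This leaves a system of $k+k'-1$ uniform forms. Two of them could be identical up to sign only if they were tied to $\ell$ and $\ell'$ with the same constant up to sign. So by Lemma \ref{count}, both choices are good with conditional probability $\varphi^{k+k'-1}+o(1)$. Dividing by $v\varphi^{k+k'}$ gives (\ref{inner}). For related clusters the sum is $O(1/v)$.

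Let $I$ be the set of all entry items, or the set of all position items of one line. Put $W(x)=\sum_{\ell\in I}p_\ell(x)$. Expanding the square and using (\ref{inner}) gives
$$\sum_{x\in F}\Big(W(x)-\frac{|I|}{|F|}\Big)^2=o\Big(\frac{|I|^2}v\Big)+O\Big(\frac{|I|\sqrt N}v\Big)=o(|I|),$$
uniformly in $I$. For the entries, $|I|=N-M-3q=|F|/2+o(N)$, and a pair has load $W(x)+W(-x)$. By Cauchy--Schwarz, these loads exceed 1 by $o(N)$ in total. For a line, $|I|\le N/3+O_D(\rho N)\le|F|/2$, so any excess of $W(x)$ over 1 is at most the corresponding square above. There are $O(N)$ items, so these excesses also total $o(N)$.

Reduce the weights at overloaded vertices until all loads are at most 1. This loses weight $o(N)$. Theorem \ref{kahn} now gives a matching that misses only $o(N)$ active clusters. Give the matched clusters their chosen parameters. Since clusters are at distance at least 3, every entry, position or test whose variables all have values is inside one matched cluster. The entry items use all but $o(N)$ of the pairs outside $Y\cup Z$. Call the unused ones {\em leftover}.

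\medskip\noindent{\bf Step 3: filling the rest from $Z$.}
We assign the remaining variables in a sequence of moves. A form is {\em completed} by the move that assigns its last variable. In each move we require the following:
\begin{itemize}
\item completed tests are nonzero;
\item completed entries lie in different pairs of $Z$, not used by earlier entries;
\item completed positions lie in $Z$ and differ from each other, and from earlier positions, within each line.
\end{itemize}
For an absorber, the last two requirements apply to its items and the first applies in every state.

Only $O_D(\varepsilon N)$ entries and positions remain, and $|Z^*\setminus Z|=o(N)$. So only $O_D(\varepsilon N)$ elements of $Z^*$ are ever forbidden to a given form. Each move will complete $O_D(1)$ forms. Suppose that the completed entries and positions are uniform in the values being chosen. Suppose also that no two entries are identical up to sign, no two positions of a line are identical, and no test is identically zero. Apply Lemma \ref{count} to these entries and positions, keeping one from each set of forms identical up to sign. The proportion of acceptable choices is at least
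$$\rho^{O_D(1)}-O_D(\varepsilon)-o(1)>0.$$
It remains to check these suppositions for three kinds of move, made in this order.

{\em First}, for each absorber in an unmatched cluster, assign the parameters of its windows. The suppositions follow from Lemma \ref{items} and (\ref{generic}). All forms involving a selector or a switch are now complete, so later moves do not depend on the states.

{\em Second}, for each leftover pair $\{y,-y\}$, take a new site in a spare cluster. There are $\Omega(N)$ suitably spaced sites, which is enough. Assign its window subject to $a=y$, exempting this one entry from lying in $Z$. The other entries are uniform by (F2), and the positions are uniform by (F3)(b). Consider a test, a sum or difference of two entries, or a difference of two positions of a line. It becomes constant only if it is $\pm a$ or $\pm2a$, and then its value is nonzero.

{\em Third}, assign the remaining variables one at a time. Each entry or position completed by the variable $h$ is $\pm h$ plus a constant, and each completed test has coefficient $\pm1$ or $\pm2$ on $h$. Suppose two completed entries were identical up to sign, or two completed positions of a line were identical. Then their sum or difference would be a test not involving $h$, completed earlier, with value zero. This has been excluded.

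\medskip\noindent{\bf Step 4: absorbing.}
Apart from the $3q$ entries $a$ of the selectors, all entries now lie in different pairs, and the list of these pairs does not depend on the states. The list includes all $N-3q-M$ pairs outside $Y\cup Z$ and none from $Y$. So it includes exactly $M$ pairs from $Z$, leaving a set $Z'$ of $q$ pairs.

Match $X$ to $Y\cup Z'$ by Lemma \ref{template}, and put each absorber in the state of its matched label. By (\ref{absorb}), the entries now form a half-set. The conditions on positions and short lines hold in every state. This proves Theorem \ref{label}.~\qed

\begin{proof} (of Theorem \ref{main}(i) and (ii))
Necessity in (ii) follows from Theorem \ref{archdeacon} and Lemma \ref{parity}. Suppose one of the existence claims fails for parameter sets with $N\to\infty$. By transposing, assume $s\le t$. Pass to a subsequence on which each of $s,t$ is constant or tends to infinity. By Lemma \ref{triples} we may assume $t\ge4$. Take the frame of Proposition \ref{strip} if $t\to\infty$, and that of Proposition \ref{chain} otherwise.

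For (i), use the natural orders. In the strip these are cyclic shifts of the left-to-right and top-to-bottom orders of the array. For (ii), the pairing has no odd cell, so Lemma \ref{flip} with all signs positive gives compatible orders. In both cases Theorem \ref{label} supplies the entries when $N$ is large, a contradiction.
\end{proof}

\section{Weak Heffter arrays and nonorientable embeddings}\label{nonorientable}

Give some cells a negative sign. In a {\em weak} Heffter array the entries form a half-set and the rows sum to zero, but a negative cell counts with the opposite sign in its column. The column sums, taken in this way, must be zero, and the same convention applies to partial sums. We use the signed version of Theorem \ref{archdeacon}; see \cite[Theorem 5.1]{A} and \cite{CMP}.

\begin{theorem}[Archdeacon]\label{signed}
Suppose a weak Heffter array has simple orderings which, with its signs, give a monofacial nonorientable embedding of its skeleton. Then $K_v$ has a cyclic nonorientable $(s,t)$-biembedding.
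\end{theorem}

We will use three negative cells. They disturb the frame only in a bounded region, which the proof of Theorem \ref{label} tolerates.

\begin{lemma}\label{patch}
Let $U$ be a bounded set of variables in a frame. Add constants to some entries, positions and short-line sums inside $U$, and change the tests accordingly. Suppose $U$ can be given values such that, inside $U$, the tests are nonzero, the entries are nonzero and distinct up to sign, and the positions of each line are nonzero and distinct. Then the conclusion of Theorem \ref{label} holds for the altered forms.
\end{lemma}

\begin{proof}
Assign $U$ first. Discard the boundedly many clusters within distance 3 of $U$. Remove from $F$, $Y^*$ and $Z^*$ the boundedly many pairs taken by entries and positions inside $U$. The estimates are unaffected. Altered tests not inside $U$ are completed by moves of the third kind in Step 3, where constant terms play no role.
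\end{proof}

\begin{proof} (of Theorem \ref{main}(iii))
As before, we may work along a sequence with $t\ge4$ and use one of the two frames with its pairing. Let $e_1$ be the odd cell if there is one, and any cell outside $T$ otherwise.

In both frames, the relation of sharing a cell makes $\C$ a connected graph of bounded degree. Every cycle has a cell outside $T$. So the union $B$ of the cycles in a large bounded ball around $e_1$ is a connected subgraph containing two further cells $e_2,e_3\notin T$, chosen so that the variables of $f_{e_1},f_{e_2},f_{e_3}$ are at mutual distance at least 10. For the strip, regard $B$ as lying in $\Z^2$, before the identification.

Make $e_1,e_2,e_3$ negative and all other cells positive. Lemma \ref{flip} gives a monofacial embedding. It is nonorientable, because the cycle in $T+e_1$ has one negative edge.

Let $y_1,y_2$ be new parameters and put $y_3=-y_1-y_2$. As $B$ is connected, its cells can be given integer combinations $g_e$ of $y_1,y_2$ such that each row sums to zero and each column sums to the total of those $y_i$ for which it contains $e_i$. Put $g_e=0$ outside $B$. Replace each entry by $f_e+2g_e$, and impose
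$$f_{e_i}+2g_{e_i}=y_i\qquad(i=1,2,3).$$
All row sums and signed column sums are now zero. Only boundedly many entries, positions and short-line sums have been altered, each by twice an integer combination of $y_1,y_2$. Let $U$ be a bounded set containing their variables and those of the $f_{e_i}$. Solve the three equations over $\Z$ for one variable of each $f_{e_i}$.

To apply Lemma \ref{patch} we need boundedly many integer forms to be simultaneously nonzero in $\Z_v$. For large $v$ it suffices that none vanishes identically modulo 2. Modulo 2, the alterations disappear, and the only constraint on the variables is $f_{e_1}+f_{e_2}+f_{e_3}=0$. Each form in question is an $f_S$ or an $f_e\pm f_{e'}$, so it is nonzero modulo 2 by (F2). It is also a short-line sum or a signed sum of at most two entries or positions. Hence it meets at most two of the three distant forms $f_{e_i}$, and cannot be congruent to their sum.

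Lemma \ref{patch} therefore gives a weak Heffter array with simple orderings, and Theorem \ref{signed} gives the biembedding.
\end{proof}

Corollary \ref{spectrum} follows from Theorem \ref{main}, Theorem \ref{archdeacon} and Lemma \ref{parity}, since $st\le N$ says exactly that $(N/s,N/t,s,t)$ is admissible.

\section{Conclusion}\label{conclusion}

The table records what exists for admissible parameters with $N\ge N_0$.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & $m+n+N$ {\bf odd} & $m+n+N$ {\bf even}\\ \hline\hline
globally simple array & yes & yes\\ \hline
simple compatible orderings & yes & no\\ \hline
orientable biembedding & yes & no\\ \hline
nonorientable biembedding & yes & yes\\ \hline
\end{tabular}
\end{center}

Our proof says nothing about the finitely many parameter sets with $N<N_0$. We expect that they contain no exception to the first three rows.

\begin{conjecture}
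Parts (i) and (ii) of Theorem \ref{main} hold for all admissible parameters.
\end{conjecture}

The integer part of Archdeacon's conjecture also remains open; see \cite{PT}. A switch changes an integer entry by an even amount, which agrees with the known parity obstruction. However, Step 2 uses the uniform distribution of our forms on $\Z_v$, and an integer version would need a substitute for it on an interval.

Finally, cycle systems exist for orders that Heffter arrays do not reach. It would be interesting to know whether, for large odd $v$ and $3\le s,t\le v$, the divisibility of $\binom v2$ by $s$ and $t$ and the parity of the Euler characteristic are the only obstructions to an orientable $(s,t)$-biembedding.

\end{document}
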